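\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Ys}{Y_{\rm s}}
\newcommand{\ys}{y_{\rm s}}
\newcommand{\Yh}{Y_{\rm hom}}
\newcommand{\Yth}{Y_{\rm th}}
\newcommand{\YDM}{Y_{\rm DM}}
\newcommand{\xkd}{x_{\rm kd}}
\newcommand{\Tkd}{T_{\rm kd}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\csw}{c_{\rm sw}}
\newcommand{\PFT}{P_{\rm FT}}

\title{Dark Matter from Decaying Topological Defects\\ beyond the Homogeneous Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relic density of annihilating dark matter emitted by cosmic strings has so far been computed with a spatially averaged source. Particles that thermalise quickly, however, stay on thin sheets swept out by the strings, where they annihilate much faster than the mean density suggests. We include this effect in the Boltzmann equation and derive upper and lower bounds on the yield for randomly placed sources of any shape. For sheets with a power-law injection rate we obtain a closed form for all $p<3/2$, with an explicit error bound, when thermal diffusion is negligible. Its exponents differ from those of the homogeneous formula, and it depends on the kinetic decoupling temperature $\Tkd$. With diffusion included, we bound the s-wave yield from a scaling network on both sides for all parameter values, to within a factor of 1.6 for dilute sheets. The string tension needed to make the dark matter then grows as a power between $1/5$ and $2/5$ of the cross section, instead of linearly. For a 500~GeV particle with $\langle\sigma v\rangle=10^{-25}\,{\rm cm^3\,s^{-1}}$ and $\Tkd=10$~MeV it is 31 to 66 times the homogeneous value. At that tension, nucleosynthesis allows only a small part of the string energy to go into visible particles.
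\end{abstract}

\section{Introduction}

Observations of the Cosmic Microwave Background fix the cold dark matter density at $\Omega_{\rm DM}h^2\simeq0.12$ \cite{Planck}. For a weakly interacting massive particle (WIMP) made by thermal freeze-out, this number determines the annihilation cross section. A source that is still active after freeze-out allows larger cross sections, and so larger signals in indirect searches.

Cosmic strings are one such source. Dark matter production by string loops was studied in \cite{JZB,CM}. Hindmarsh, Kirk and West \cite{HKW} added a general power-law source to the Boltzmann equation and showed that annihilation of the injected particles is essential. They found the yield in closed form and turned it into limits on the string tension $G\mu$. Their treatment has since been applied to the Inert Doublet Model \cite{HKNW} and combined with nucleosynthesis, $\gamma$-ray and pulsar timing data for Abelian Higgs strings \cite{HK}.

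These calculations replace the source by its spatial average. Annihilation is quadratic in the density, so this step needs the particles to spread from one string to the next before they annihilate. The analogous question has been asked for Q-balls. Enqvist and McDonald estimated the annihilation around a single decaying Q-ball \cite{EM}, and Fujii and Hamaguchi justified averaging by noting that a diffusion volume contains many Q-balls \cite{FH}. A scaling string network is in the opposite situation. The strings are separated by a sizeable fraction of the Hubble length, while a particle in kinetic equilibrium moves a tiny fraction of that length in a Hubble time. The two usual assumptions, homogeneity and kinetic equilibrium, work against each other.

In this paper we compute the yield without averaging the source, which to our knowledge has not been done for strings. We model the source as a random collection of sheets (Sections~\ref{s:td} and \ref{s:be}). In Section~\ref{s:bounds} we bound the mean yield in terms of the fraction of one isolated sheet that survives. The main results are the closed form \eqref{e:Y0}, with the error bound \eqref{e:err}, and the bounds \eqref{e:up}--\eqref{e:main}, which include diffusion. These inequalities involve no approximation beyond the model itself. The formula of \cite{HKW} is always an upper bound, and for dilute sheets it exceeds the yield by a parametrically large factor. Section~\ref{s:cons} gives the revised limits on $G\mu$.

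\section{Top-down production on a string network}\label{s:td}

We use the notation of \cite{HKW}. The universe is radiation dominated with constant $g_*$, and $x=m_\chi/T$. The annihilation cross section is $\langle\sigma v\rangle=\sigma_0x^{-n}$. Defects release energy at a rate per unit volume $Q\propto t^{p-4}$, and a fraction $f_X$ of it goes into states $X$ of mean energy $\bar E_X$. Each of these decays promptly into $N_\chi$ dark matter particles. Define
\begin{equation}
\alpha=n+1,\qquad \beta=3-2p>0,\qquad \lambda=\alpha+\beta .
\end{equation}
The annihilation coefficient and the mean injected yield per unit $x$ are
\begin{equation}\label{e:ab}
a(x)=\frac{A}{x^{\alpha+1}},\quad b(x)=\frac{B}{x^{\beta+1}},\qquad
A=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}m_\chi\sigma_0,\quad B=\frac34\,r_\chi q_X ,
\end{equation}
where $r_\chi=N_\chi m_\chi/\bar E_X$, and $q_X=f_XQ/(\rho H)$ is evaluated at $x=1$.

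To describe where the particles go we need their momentum relaxation rate $\gamma$ in the plasma. We write
\begin{equation}
\frac{\gamma}{H}=\left(\frac{\xkd}{x}\right)^{k},\qquad \xkd=\frac{m_\chi}{\Tkd},\qquad k\ge1 .
\end{equation}
For neutralino-like scattering on relativistic fermions $k=4$, and $\Tkd$ ranges from several MeV to a few GeV \cite{BH,Bringmann}. We normalise comoving coordinates so that a physical length $L$ becomes $LHx$. The Hubble length is then $x$, and the length $1/\gamma$ is
\begin{equation}
w(x)=\frac{xH}{\gamma}=\frac{x^{k+1}}{\xkd^{k}} .
\end{equation}
A particle emitted with velocity $\mathbf v$ and slowed by the drag $-\gamma\mathbf v$ stops after a displacement $\mathbf v/\gamma$. Its comoving root-mean-square displacement along one axis is therefore $uw$, with $u$ of order unity. It then diffuses with the Einstein coefficient $T/(m_\chi\gamma)$. Since $dt=dx/(Hx)$, the comoving diffusion coefficient per unit $x$ is
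\begin{equation}
\kappa(x)=\frac{T}{m_\chi\gamma}\,Hx=\frac{H}{\gamma}.
\end{equation}

Our application is the field theory (FT) scenario, in which the scaling network decays directly into particles and $p=1$. Strings with separation $\xi$ and transverse speed $\bar v$ sweep out an area $\bar v/\xi^2$ per unit volume and time. In comoving units the swept area per unit volume and unit $x$ is $\csw/x^2$, and the yield left behind, integrated across the swept surface, is $\Sigma$, where
\begin{equation}\label{e:Sigma}
\csw=\frac{\bar v}{(\xi H)^2},\qquad \Sigma(x)=\frac{x^2b(x)}{\csw}.
\end{equation}
Simulations give $\xi H\simeq0.25$ and $\bar v\simeq0.6$ \cite{HKW,Sim}, so $\csw\simeq10$.

When $\gamma\gg H$ the deposit is much thinner than $\xi$, and at any one place it is laid down in much less than a Hubble time. We therefore model the source as a set of flat sheets, created instantaneously and placed independently at random. A sheet made at time $x$ has the initial profile
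\begin{equation}\label{e:profile}
\frac{\Sigma}{uw}\,P\!\left(\frac{z}{uw}\right),
\end{equation}
where $z$ is the normal coordinate and $P$ is a bounded probability density of unit variance.

\section{Dark matter, Boltzmann equation with localised sources}\label{s:be}

The local yield $y(\mathbf r,x)=n_\chi/s$ obeys
\begin{equation}\label{e:BE}
\partial_xy=\kappa\nabla^2y-a\left(y^2-Y_{\rm eq}^2\right)+\sum_i\phi_i(\mathbf r)\,\delta(x-x_i).
\end{equation}
Here $\phi_i\ge0$ is the deposit made at time $x_i$. The deposits form a Poisson process, uniform in space, with mean injection rate $b(x)$. For now they can be bounded functions of any shape. We work in a periodic box, whose size is taken to infinity at the end, and start at some $x_0>0$.

Our main tool is the comparison principle. Suppose two bounded non-negative functions satisfy \eqref{e:BE} with $=$ replaced by $\le$ and by $\ge$ respectively, and the first starts below the second. Then it stays below, because their difference obeys a linear diffusion inequality with a bounded absorption coefficient. We call them a subsolution and a supersolution. Since $(y_1+y_2)^2\ge y_1^2+y_2^2$, the sum of the solutions for two sources is a supersolution for the combined source.

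This lets us separate off the thermal relic. Let $\Yth(x)$ be the standard freeze-out solution. Let $\ys$ solve \eqref{e:BE} with $Y_{\rm eq}=0$ and zero initial data, and let $\Ys(x)=\langle\ys\rangle$ be its ensemble mean. Then
\begin{equation}\label{e:thermal}
\max(\Yth,\Ys)\le\langle y\rangle\le\Yth+\Ys .
\end{equation}
For cross sections well above the thermal value, the observed abundance must therefore come almost entirely from $\Ys(\infty)$.

Averaging the equation for $\ys$ gives
\begin{equation}\label{e:mean}
\frac{d\Ys}{dx}=b-a\langle\ys^2\rangle\le b-a\Ys^2 .
\end{equation}
The homogeneous treatment replaces this inequality by an equality. The resulting Riccati equation has a solution that is positive for all $x>0$. Its final value is the source-dominated yield of \cite{HKW}, and so
\begin{equation}\label{e:hom}
\Ys(\infty)\le\Yh=\lambda^{2\beta/\lambda}\,\frac{\Gamma(1+\beta/\lambda)}{\Gamma(1-\beta/\lambda)}\,\frac{B}{\beta\,\xh^{\beta}},
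\qquad \xh=(AB)^{1/\lambda}.
\end{equation}
The combination $B/(\beta x^\beta)$ is the total yield injected after time $x$. Thus $\xh$ is roughly when annihilation would end in a homogeneous universe.

We will need two more consequences of \eqref{e:mean}. First, for $\alpha\ge\beta$ the function $\sqrt{b/a}$ is non-decreasing, so it is an upper bound on $\Ys$. Hence
\begin{equation}\label{e:depth}
\int_x^\infty a\Ys\,dx'\le\int_x^\infty\sqrt{ab}\,dx'=\frac2\lambda\left(\frac{\xh}{x}\right)^{\lambda/2}\qquad(\alpha\ge\beta).
\end{equation}
All four cases in \cite{HKW} have $\alpha\ge\beta$. Second, a source acting only before $x_0$ leaves a final yield of at most $1/\tau(x_0)$, where
\begin{equation}
\tau(x)=\int_x^\infty a\,dx'=\frac{A}{\alpha x^\alpha}.
\end{equation}
For $x_0\le1$ this is much smaller than the thermal yield, so we send $x_0\to0$.

\section{Bounds on the yield}\label{s:bounds}

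Let $S(x)$ be the fraction of a deposit made at time $x$ that would survive to $x=\infty$ if no other deposit were present. If there are several shapes, we average over them with the particle number as weight. In Appendix~\ref{a:network} we show that
\begin{equation}\label{e:network}
\int_0^\infty b(x)S(x)\exp\left(-\int_x^\infty a\Ys\,dx'\right)dx\;\le\;\Ys(\infty)\;\le\;\int_0^\infty b(x)S(x)\,dx .
\end{equation}
The factor $S$ accounts for annihilation within a deposit, and the exponential for annihilation between deposits. The homogeneous equation keeps only the second effect.

For a sheet made at time $x$, let $\Sigma f(z,x')$ be the profile it would have at time $x'$ without annihilation, so that $\int f\,dz=1$. Its optical depth to annihilation on itself is
\begin{equation}\label{e:Lambda}
\Lambda(x)=\Sigma(x)\int_x^\infty dx'\,a(x')\int f^2\,dz .
\end{equation}
For Gaussian $P$ the profile $f$ stays Gaussian, with variance
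\begin{equation}\label{e:width}
d^2(x,x')=u^2w(x)^2+\frac{2}{k+1}\left[w(x')-w(x)\right].
\end{equation}
In Appendix~\ref{a:sheet} we show that in this case, for every $0<\nu<1$,
\begin{equation}\label{e:sheet}
\frac{1}{1+\Lambda}\le S\le\frac{1}{(1+c_\nu\Lambda)^{\nu}},\qquad
c_\nu=\frac{\sqrt2}{\nu}\,(1-\nu)^{1/(2\nu)} .
\end{equation}
Neither proof uses the power laws in \eqref{e:ab}, so the same bounds can be used with a realistic thermal history.

\section{Analytic solutions}\label{s:analytic}

We first drop thermal diffusion, setting $\kappa=0$, and allow a general profile $P$. Each point of an isolated sheet then evolves independently. An initial value $h$ becomes $h/(1+h\int_x^{x'}a)$ at time $x'$, and $h/(1+h\tau)$ in the end. From \eqref{e:Sigma} and \eqref{e:profile},
\begin{equation}\label{e:xstar}
h\tau=P(\zeta)\left(\frac{x_*}{x}\right)^{\lambda+k},\qquad
\zeta=\frac{z}{uw},\qquad
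x_*=\left(\frac{AB\,\xkd^k}{\alpha\,\csw u}\right)^{1/(\lambda+k)} .
\end{equation}
Hence $S=\int P\,d\zeta/(1+h\tau)$. In $\int bS\,dx$ we do the $x$ integral first, using $h\tau$ as the variable and $\int_0^\infty t^{\theta-1}dt/(1+t)=\pi/\sin\pi\theta$. The result is
\begin{equation}\label{e:Y0}
\boxed{\;Y_0=\frac{\pi\theta}{\sin\pi\theta}\left(\int P^{1-\theta}d\zeta\right)\frac{B}{\beta}\left(\frac{\alpha\,\csw u}{AB\,\xkd^k}\right)^{\theta},\qquad\theta=\frac{\beta}{\alpha+\beta+k}.\;}
\end{equation}

It remains to bound the exponential in \eqref{e:network}. The argument of Appendix~\ref{a:network} shows that at every time $\ys$ is at most the sum of the isolated sheets. Each point of such a sheet contributes $\int_x^\infty a h\,dx'/(1+h\int_x^{x'}a)=\ln(1+h\tau)$ to the time integral. Therefore
\begin{equation}
\int_0^\infty a\Ys\,dx\le\int_0^\infty dx\,\frac{\csw uw}{x^2}\int d\zeta\,\ln(1+h\tau)=K\epsilon_* ,
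\end{equation}
where an integration by parts in $x$ gives
\begin{equation}
\epsilon_*=\csw u\left(\frac{x_*}{\xkd}\right)^k,\qquad
K=\frac{\pi}{k\sin[\pi k/(\lambda+k)]}\int P^{k/(\lambda+k)}d\zeta .
\end{equation}
We assume the last integral is finite. The parameter $\epsilon_*$ measures the fraction of space covered by new sheets in one Hubble time at $x_*$. For every $p<3/2$ we now have
\begin{equation}\label{e:err}
Y_0\,e^{-K\epsilon_*}\le\Ys(\infty)\le Y_0\qquad(\kappa=0).
\end{equation}

Thus \eqref{e:Y0} becomes exact as $\epsilon_*\to0$. Since $\epsilon_*=\csw uH/\gamma$ at $x_*$, this is the limit of good kinetic equilibrium. Moreover $\xh^\lambda=\alpha\epsilon_*x_*^\lambda$, so
\begin{equation}
Y_0/\Yh\propto\epsilon_*^{\beta/\lambda},
\end{equation}
and in the same limit the homogeneous formula is too large by an unbounded factor.

For $(n,p)=(0,1)$, $k=4$ and a Gaussian profile, $K=1.51$ and
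\begin{equation}
Y_0=1.34\,B^{5/6}\left(\frac{\csw u}{A\,\xkd^4}\right)^{1/6},
\qquad\text{whereas}\qquad\Yh=\sqrt{B/A}.
\end{equation}
Isotropic emission at a single speed gives a uniform $P$, which changes 1.34 to 1.29. The yield is therefore insensitive to the profile, and the uncertain parameters $\csw$ and $u$ enter only through a sixth root.

We now restore diffusion and take $P$ Gaussian. Then $\int f^2dz=1/(2\sqrt\pi d)$, and with $x'=\varrho x$ we find
\begin{equation}\label{e:LambdaG}
\Lambda(x)=\frac{AB\,x^{1-\lambda}}{2\sqrt\pi\,\csw W(w)},\qquad
\frac1{W(w)}=\int_1^\infty\frac{\varrho^{-\alpha-1}\,d\varrho}{\sqrt{u^2w^2+\frac{2}{k+1}(\varrho^{k+1}-1)w}},
\end{equation}
where $w=w(x)$. The function $W$ is an effective width of the sheet. The square root grows with $w$ as a power between $1/2$ and $1$, and so does $W$. It follows that
\begin{equation}\label{e:slope}
\frac{\beta}{\theta'}\le-\frac{d\ln\Lambda}{d\ln x}\le\frac\beta\theta,\qquad
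\theta'=\frac{\beta}{\alpha+\beta+(k-1)/2}.
\end{equation}
There is therefore a unique time $x_\ell$ at which
\begin{equation}\label{e:xl}
\Lambda(x_\ell)=1 .
\end{equation}
Sheets made well before $x_\ell$ mostly annihilate themselves, and sheets made well after it do not.

Put $t=(x_\ell/x)^\beta$, so that $\int bS\,dx=(B/\beta x_\ell^\beta)\int_0^\infty S\,dt$. By \eqref{e:slope}, $\Lambda$ lies between $t^{1/\theta}$ and $t^{1/\theta'}$. Define
\begin{equation}
\Delta=\int_0^1\left(t^{1/\theta'}-t^{1/\theta}\right)dt=\frac{\theta'}{1+\theta'}-\frac{\theta}{1+\theta}.
\end{equation}
For $t\ge1$, \eqref{e:sheet} gives $S\le(1+c_\nu t^{1/\theta'})^{-\nu}$. For $t<1$ the same bound holds after adding $\nu c_\nu(t^{1/\theta'}-t^{1/\theta})$, because the slope of $(1+c_\nu\Lambda)^{-\nu}$ is at most $\nu c_\nu$ in magnitude. Integrating, for any $\theta'<\nu<1$,
\begin{equation}\label{e:up}
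\Ys(\infty)\le C_+\frac{B}{\beta x_\ell^\beta},\qquad
C_+=\frac{\Gamma(1+\theta')\,\Gamma(\nu-\theta')}{c_\nu^{\theta'}\,\Gamma(\nu)}+\nu c_\nu\Delta .
\end{equation}

For the lower bound we use $S\ge S_-(t)=[1+\max(t^{1/\theta},t^{1/\theta'})]^{-1}$. This function equals $(1+t^{1/\theta})^{-1}$ for $t\ge1$, and for $t<1$ it is smaller by at most $t^{1/\theta'}-t^{1/\theta}$. Hence, for $\alpha\ge\beta$,
\begin{equation}
\int_0^\infty S_-\,dt\ge C_-\equiv\frac{\pi\theta}{\sin\pi\theta}-\Delta,\qquad
\int_0^\infty t^{\lambda/(2\beta)}S_-\,dt\le J\equiv\frac{\pi\theta}{\sin\left[\pi\theta\left(1+\frac{\lambda}{2\beta}\right)\right]} .
\end{equation}
Since $S_-$ is decreasing, $S\ge S_-(t)$ remains true if we redefine $t=(x_1/x)^\beta$ with any $x_1\ge x_\ell$. We insert this and \eqref{e:depth} into \eqref{e:network}, and apply Jensen's inequality to the exponential with weight $S_-\,dt$. This gives
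\begin{equation}\label{e:low}
\Ys(\infty)\ge C_-\frac{B}{\beta x_1^\beta}\exp\left[-\frac{2J}{\lambda C_-}\left(\frac{\xh}{x_1}\right)^{\lambda/2}\right]
\qquad(x_1\ge x_\ell,\ \alpha\ge\beta).
\end{equation}

For $(n,p)=(0,1)$ and $k=4$ we have $\theta=1/6$, $\theta'=2/7$ and $\Delta=5/63$. Then $C_-=0.968$ and $J=0.605$, and the choice $\nu=4/5$ gives $C_+=1.551$. In this case $\Yh=B/\xh$. Combining \eqref{e:hom}, \eqref{e:up} and \eqref{e:low}, we find for all $A$, $B$, $\xkd$, $u$ and $\csw$
\begin{equation}\label{e:main}
\boxed{\;0.96\,e^{-0.63\,\xh/x_1}\,\frac{B}{x_1}\;\le\;\Ys(\infty)\;\le\;1.56\,\frac{B}{x_1},\qquad x_1=\max(x_\ell,\xh).\;}
\end{equation}
Up to a bounded factor, the relic consists of whatever is injected after the later of $x_\ell$ and $\xh$. Substituting $\varrho\to1/\varrho$ in \eqref{e:LambdaG} gives the width in closed form,
\begin{equation}\label{e:W}
W(w)=\frac{\frac72\sqrt{2w/5}}{{}_2F_1\!\left(\frac12,\frac7{10};\frac{17}{10};1-\frac52u^2w\right)} .
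\end{equation}

The homogeneous result is recovered as $\Lambda(\xh)\to0$. In that limit $S\to1$ at fixed $x/\xh$, and the lower bound from \eqref{e:network} and \eqref{e:depth} tends to $\int be^{-\xh/x}dx=\Yh$. If the width is set by stopping, then $\Lambda(\xh)=(\gamma/H)/(2\sqrt\pi\,\csw u)$, which is $(\gamma/H)/18$ for $\csw u=5$. Averaging the source is then justified only if annihilation lasts until close to kinetic decoupling, or later.

\section{Scenarios and constraints}\label{s:cons}

We apply \eqref{e:main} to s-wave dark matter in the FT scenario. For a direct comparison with \cite{HKW} we take $m_\chi=500$~GeV, $r_\chi=0.5$ and $g_*=100$, and use their relation
\begin{equation}
q_X\simeq260\,\PFT\,G\mu ,
\end{equation}
where $\PFT$ is $f_X$ times a factor of order unity. We set $\csw=10$ and $u=1/2$. The observed yield is $\YDM=8.7\times10^{-13}$, so that $A\YDM=120$ for $\sigma_0=10^{-25}\,{\rm cm^3\,s^{-1}}$.

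By the comparison principle the yield increases with $q_X$. We call the value at which $\Ys(\infty)=\YDM$ the critical rate. Larger rates are excluded by the relic density, and a rate close to it is needed if strings are to make the dark matter. The homogeneous formula gives $B=A\YDM^2$, which is linear in $\sigma_0$. For dilute sheets, Appendix~\ref{a:limits} gives instead, up to bounded factors,
\begin{equation}\label{e:scaling}
q_X\propto\sigma_0^{1/5}\,\Tkd^{-4/5}\quad(u^2w\gg1),\qquad
q_X\propto\sigma_0^{2/5}\,\Tkd^{-4/5}\quad(u^2w\ll1),
\end{equation}
with $w$ evaluated at $x_\ell$. Stopping sets the width in the first case and diffusion in the second.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\sigma_0$ & $\Tkd$ & $q_X$ & $\PFT G\mu$ & $\PFT G\mu$ & Ratio\\
$[{\rm cm^3\,s^{-1}}]$ & [MeV] & (sheets) & (sheets) & (homogeneous) & \\
\hline
$10^{-25}$ & 10 & $(0.87\text{--}1.9)\times10^{-8}$ & $(3.3\text{--}7.1)\times10^{-11}$ & $1.1\times10^{-12}$ & 31--66\\
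$10^{-25}$ & 100 & $(1.3\text{--}3.6)\times10^{-9}$ & $(0.53\text{--}1.4)\times10^{-11}$ & $1.1\times10^{-12}$ & 4.9--13\\
$10^{-24}$ & 10 & $(1.5\text{--}3.9)\times10^{-8}$ & $(0.61\text{--}1.5)\times10^{-10}$ & $1.1\times10^{-11}$ & 5.7--14\\
\hline
\end{tabular}
\caption{Critical injection rate and string tension for $(n,p)=(0,1)$. The intervals follow from the two sides of \eqref{e:main} and do not include uncertainties in the input parameters. The homogeneous column agrees with the relic density limit of \cite{HKW}. The last column is the ratio of the two tensions.}
\label{t:limits}
\end{table}

Three examples are given in Table~\ref{t:limits}. In each of them $\gamma/H>200$ at $x_\ell$, and $W$ is below 2\% of the comoving string separation. The sheets that set the yield are therefore thin and thermalise promptly, as the model assumes. We have continued the power law for $\gamma$ past kinetic decoupling, where particles in fact stream freely. This matters little, since $x_\ell$ and $\xh$ are at most about $\xkd/4$ and few particles injected after $\xkd$ annihilate in either description.

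The first consequence is that the homogeneous limit excludes tensions which do not overproduce dark matter. In the first row the safe relic density limit is $G\mu<7.1\times10^{-11}\PFT^{-1}$. By \eqref{e:slope}, $B/x_\ell$ falls at least as fast as $B^{5/7}$ when $B$ is lowered. At the homogeneous limit the strings therefore supply at most $31^{-5/7}<9\%$ of the dark matter. The corresponding unitarity limit of \cite{HKW} has $\xh\sim2\times10^6\gg\xkd$, and the present effect does not change it.

The second consequence is that it becomes harder for strings to be the origin of the dark matter. Strings that put a fraction $f_{\rm vis}$ of their energy into Standard Model particles disturb nucleosynthesis \cite{MH}. For mainly $b\bar b$ final states the limit is $G\mu\lesssim3.6\times10^{-12}/f_{\rm vis}$ \cite{HK}. With $\PFT\sim1$, the homogeneous tension in the first row satisfies this for any $f_{\rm vis}$. At that cross section freeze-out provides less than 20\% of the dark matter, so by \eqref{e:thermal} we need $\Ys(\infty)>0.8\,\YDM$. This lowers the tabulated interval by at most the factor $0.8^{7/5}$, and we obtain
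\begin{equation}
\PFT\,G\mu>2.4\times10^{-11},\qquad\text{and hence}\qquad f_{\rm vis}\lesssim0.15\,\PFT .
\end{equation}
For this benchmark, strings that share their energy about equally between dark and visible particles cannot account for the dark matter, although the homogeneous calculation allows it.

\section{Conclusions}

We have computed the dark matter yield from decaying strings without assuming that the emitted particles are spread uniformly. Annihilation continues inside the sheets swept out by the strings long after it would have stopped at the mean density. The exponent $\beta/(\alpha+\beta)$ of the homogeneous formula is replaced by $\beta/(\alpha+\beta+k)$ when stopping sets the width of the sheets, and by $\beta/(\alpha+\beta+(k-1)/2)$ when diffusion does. In our s-wave examples the critical tension rises by factors between about 5 and 66.

The bounds are exact for \eqref{e:BE}. The description of a real network by flat, independent sheets is a model, and it neglects annihilation before the particles stop. The upper bounds are the more robust. They do not need independence or equal emission from all strings, and for s-wave annihilation the argument extends to the full phase-space equation (Appendix~\ref{a:sheet}). For p-wave annihilation the fast particles have a larger cross section than the thermal ones, so the lower bounds should not be applied without a kinetic calculation.

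We have not evaluated the cusp emission scenario. There the source consists of many small loops per Hubble volume, so the deposits are not sheets and the survival fraction must be computed afresh. It would also be useful to revisit specific models such as \cite{HKNW}, with the scattering rate computed from the same couplings as the annihilation rate and with the temperature dependence of $g_*$ included.

\appendix

\section{Annihilation in localised deposits}

\subsection{Many deposits}\label{a:network}

Let $\psi_i$ be the evolution of deposit $i$ in isolation, and let $y_i$ be its share of the full solution:
\begin{equation}
\partial_x\psi_i=\kappa\nabla^2\psi_i-a\psi_i^2,\qquad
\partial_xy_i=\kappa\nabla^2y_i-a\ys y_i .
\end{equation}
Both vanish before $x_i$ and equal $\phi_i$ at $x_i$. The second equation is linear in $y_i$, so $y_i\ge0$ and $\sum_iy_i=\ys$. In particular $\ys\ge y_i$, which makes $y_i$ a subsolution of the first equation. Therefore $y_i\le\psi_i$ and $\ys\le\sum_i\psi_i$ at all times. Averaging gives the upper bound in \eqref{e:network}. This step uses only the mean rate of deposits, and so holds however they are correlated.

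For the lower bound, let $y^{(i)}$ be the solution with deposit $i$ removed. The sum $\psi_i+y^{(i)}$ is a supersolution for the full source, so $\ys\le\psi_i+y^{(i)}$. Write $N_i=\int\phi_i\,d^3r$. Let $\mathbf R(x)$ be a Brownian path with diffusion coefficient $\kappa$, started at time $x_i$ with density $\phi_i/N_i$. The Feynman--Kac formula gives
\begin{equation}\label{e:FK}
\frac1{N_i}\int y_i(\mathbf r,\infty)\,d^3r
=\mathbb E_{\mathbf R}\,e^{-\int_{x_i}^\infty a\ys\,dx}
\ge\mathbb E_{\mathbf R}\left[e^{-\int_{x_i}^\infty a\psi_i\,dx}\;e^{-\int_{x_i}^\infty ay^{(i)}dx}\right],
\end{equation}
with the fields evaluated along the path.

Now fix deposit $i$ and the path, and average over the other deposits. For a Poisson process these have the same distribution as the original process (the Mecke equation, Theorem~4.1 of \cite{LP}). The mean of $y^{(i)}$ is therefore $\Ys(x)$ at every point. By Jensen's inequality, the mean of the last exponential in \eqref{e:FK} is at least $\exp(-\int_{x_i}^\infty a\Ys\,dx)$, whatever the path. The remaining average $\mathbb E_{\mathbf R}\exp(-\int a\psi_i\,dx)$ is the survival fraction of the isolated deposit, again by the Feynman--Kac formula. Summing over deposits with weight $N_i$ gives the lower bound in \eqref{e:network}.

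\subsection{One sheet}\label{a:sheet}

Let $\psi(z,x')$ be an isolated sheet made at time $x$, and let $h=\Sigma f$ be its profile without annihilation. Write ${\cal L}=\partial_{x'}-\kappa\partial_z^2$, so that ${\cal L}h=0$ and ${\cal L}\psi=-a\psi^2$. Define $g\ge0$ by ${\cal L}g=ah^2$, with $g=0$ at $x'=x$. We claim that
\begin{equation}\label{e:GV}
\psi\ge F(h,g)=\frac{h^2}{h+g}.
\end{equation}
This is the quadratic case of an estimate of Grigor'yan and Verbitsky \cite{GV}, extended to parabolic equations in \cite{MPS}. It has a short direct proof. Since $F$ is jointly convex, $\partial_z^2F\ge F_h\partial_z^2h+F_g\partial_z^2g$, and so
\begin{equation}
{\cal L}F\le F_h\,{\cal L}h+F_g\,{\cal L}g=-\frac{ah^4}{(h+g)^2}=-aF^2 .
\end{equation}
Thus $F$ is a subsolution with the same initial data as $\psi$, which proves \eqref{e:GV}. By the Cauchy--Schwarz inequality, $\int F\,dz\ge(\int h\,dz)^2/\int(h+g)\,dz$. Also $\int h\,dz=\Sigma$, and $\int g\,dz$ increases to $\Sigma\Lambda$. Hence $S\ge1/(1+\Lambda)$.

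For the upper bound let $M(x')=\Sigma^{-1}\int\psi\,dz$, which decreases from 1 to $S$ according to $\Sigma\,dM/dx'=-a\int\psi^2dz$. H\"older's inequality and $\psi\le\Sigma f$ give
\begin{equation}
(\Sigma M)^{1+\nu}\le\left(\int\psi^2dz\right)^{\nu}\int\psi^{1-\nu}dz
\le\left(\int\psi^2dz\right)^{\nu}\Sigma^{1-\nu}\int f^{1-\nu}dz .
\end{equation}
It follows that $dM/dx'\le-a\Sigma M^{1+1/\nu}(\int f^{1-\nu}dz)^{-1/\nu}$, which integrates to
\begin{equation}\label{e:Holder}
S^{-1/\nu}\ge1+\frac\Sigma\nu\int_x^\infty dx'\,a\left(\int f^{1-\nu}dz\right)^{-1/\nu}.
\end{equation}
For a Gaussian of variance $d^2$,
\begin{equation}
\left(\int f^{1-\nu}dz\right)^{-1/\nu}=\frac{(1-\nu)^{1/(2\nu)}}{\sqrt{2\pi}\,d}=\nu c_\nu\int f^2dz ,
\end{equation}
and this completes the proof of \eqref{e:sheet}. In a box of side $L$, periodic images lower $\int f^{1-\nu}dz$ and raise $\int f^2dz$ by at most $1/L$, so both bounds hold as $L\to\infty$.

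The upper bound extends in two ways. First, $\Lambda\propto\Sigma$, so $\Sigma(1+c_\nu\Lambda)^{-\nu}$ is concave in $\Sigma$. The bound \eqref{e:up} therefore still holds if the emission is shared unevenly between sheets. Second, the proof of \eqref{e:Holder} used only that the density is at most $\Sigma f$, and that each particle is removed at a rate of at least $a$ times that density. If $\sigma v$ is independent of velocity, both facts hold for the particles from one sheet in the phase-space Boltzmann equation, with any elastic scattering on the plasma. So \eqref{e:Holder} holds there too, with $f$ the exact profile in the absence of annihilation.

\section{Analytic forms for the critical injection rate}\label{a:limits}

Take $(n,p)=(0,1)$ and $k=4$. For a constant $C>0$ define $w_C$, $x_C$ and $B_C$ by
\begin{equation}\label{e:invert}
W(w_C)=\frac{A\YDM}{2\sqrt\pi\,\csw C},\qquad
x_C=\left(w_C\,\xkd^4\right)^{1/5},\qquad
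B_C=\frac{\YDM\,x_C}{C}.
\end{equation}
If $B=B_C$, then \eqref{e:LambdaG} gives $\Lambda(x_C)=1$, so $x_\ell=x_C$. By \eqref{e:up}, the critical $B$ is at least $B_C$ with $C=1.56$. By \eqref{e:low}, it is at most $B_C$ for any $C$ such that
\begin{equation}\label{e:condition}
C\le0.96\exp\left(-0.63\sqrt{\frac{A\YDM}{C\,x_C}}\right).
\end{equation}
The corresponding rate is $q_X=4B_C/(3r_\chi)$, and its ratio to the homogeneous value is $x_C/(CA\YDM)$.

We have $W\simeq uw$ for $u^2w\gg1$ and $W\propto\sqrt w$ for $u^2w\ll1$, which gives \eqref{e:scaling}. In general $W$ grows as a power of $w$ between $1/2$ and $1$, so $B_C$ varies with $\YDM$ as a power between $6/5$ and $7/5$. Table~\ref{t:check} lists the solutions of \eqref{e:invert} behind Table~\ref{t:limits}. They can be checked by substitution in \eqref{e:W} and \eqref{e:condition}.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
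\hline
$A\YDM$ & $\xkd$ & $C$ & $W$ & $w_C$ & $x_C$ & $x_C/(CA\YDM)$\\
\hline
120 & $5\times10^4$ & 1.56 & 2.17 & 1.11 & 5860 & 31.3\\
 & & 0.875 & 3.87 & 2.51 & 6900 & 65.8\\
\hline
120 & $5\times10^3$ & 1.56 & 2.17 & 1.11 & 929 & 4.96\\
 & & 0.755 & 4.48 & 3.07 & 1140 & 12.6\\
\hline
1200 & $5\times10^4$ & 1.56 & 21.7 & 22.5 & 10700 & 5.72\\
 & & 0.765 & 44.3 & 51.8 & 12650 & 13.8\\
\hline
\end{tabular}
\caption{Lower and upper ends of the intervals in Table~\ref{t:limits}, for $\csw=10$ and $u=1/2$.}
\label{t:check}
\end{table}

\end{document}
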